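\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\triangleleft$}}{\end{proof}}

\newcommand{\sS}{\mathcal{S}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\zfc}{\mathsf{ZFC}}
\newcommand{\ch}{\mathsf{CH}}
\newcommand{\ma}{\mathsf{MA}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}

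\title[Telg\'arsky's game and Borel separation]{Winning Telg\'arsky's Game without Borel Inseparability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct in $\zfc$ a set $T\subseteq 2^\omega$ such that player II has a winning strategy in Telg\'arsky's game $G(T)$, although every analytic set disjoint from $T$ is separated from $T$ by a Borel set. This answers a 1992 question of Ostaszewski, Problem~1.5 in Miller's list \cite{Miller}. The separating sets can be taken to be $\bPi^0_4$, and under $\ch$ there is an example for which they are $G_\delta$. On the other hand, a winning strategy for II always yields an analytic set which no $F_\sigma$ set separates from $T$. If $\omega_1^L=\omega_1$, there is a $\Delta^1_2$ example.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $T$ be a subset of the Cantor space $2^\omega$, and put $X_{-1}=T$. In round $n\in\omega$ of \emph{Telg\'arsky's game} $G(T)$, player I plays a countable family $\sE_n$ of sets whose union is $X_{n-1}$, and player II selects a set $X_n\in\sE_n$. The members of $\sE_n$ may overlap, and they need not be definable in any way. Player I wins the run iff
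\[
\bigcap_{n\in\omega}\cl{X_n}\subseteq T,
\]
where closures are taken in $2^\omega$. We say that a player \emph{wins} $G(T)$ if that player has a winning strategy. For a class of sets $\Gamma$, we say that $A$ is \emph{$\Gamma$-separated from $T$} if there is a $B\in\Gamma$ with $A\subseteq B$ and $B\cap T=\emptyset$.

The game was studied by Telg\'arsky \cite{Tel77} and by Ostaszewski and Telg\'arsky \cite{OT80}; see \cite{Tel87} for a survey. The two basic facts about it, which we quote from \cite{Miller}, are the following.
\begin{enumerate}
\item[(a)] Player I wins $G(T)$ iff $T$ is analytic.
\item[(b)] If some analytic set $A\subseteq\cl{T}\setminus T$ is not Borel-separated from $T$, then player II wins $G(T)$.
\end{enumerate}
In 1992 Ostaszewski asked whether the converse of (b) is true. The question is Problem~1.5 in the 2015 version of Miller's list \cite{Miller}, and we know of no solution in the literature. A positive answer would characterize the sets on which II wins without reference to the game, as (a) does for I. The converse does hold for coanalytic sets, for definable sets under determinacy hypotheses, and for sets of size less than $2^{\aleph_0}$ under Martin's Axiom. We recall the short arguments in Section~\ref{sec:def}.

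Our main result, Theorem~\ref{mt}, is that the converse of (b) is refutable in $\zfc$. The example is universally measurable and has the Baire property, and the separating sets all lie at one finite level of the Borel hierarchy. In Section~\ref{sec:rank} we find the exact level up to which a converse is provable. The implication
\[
\text{II wins } G(T)\ \Rightarrow\ \text{some analytic } A\subseteq\cl T\setminus T \text{ is not $\Gamma$-separated from } T
\]
is true for $\Gamma=F_\sigma$, false under $\ch$ for $\Gamma=G_\delta$, and false outright for $\Gamma=\bPi^0_4$. In Section~\ref{sec:def} we show that a counterexample can be $\bDelta^1_2$ unless $\omega_1$ is inaccessible in $L$.

The example comes from Aronszajn's tree of well-ordered sets of rationals (see \cite[Chapter~9]{Jech}). Each point of $2^\omega$ follows the tree for countably many levels, and we put the point in $T$ if the rationals it meets on the way have a rational supremum. Player II can rule out one rational value of the supremum in each round. The pressing down lemma shows, in contrast, that an analytic set reaching arbitrarily high in the tree cannot avoid all rational values. Aronszajn trees of closed sets were used earlier by Todor\v{c}evi\'c to build special sets of reals; see \cite{GM84}.

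The positive result for $F_\sigma$ sets adapts known methods. One attaches to each position of II's strategy a point at which her possible responses accumulate, and then follows countably many continuations along the tree $\omega^{<\omega}$. The first step is Galvin's argument for the point-open game \cite{Galvin78}. Such trees of positions are used for the Menger game by Scheepers \cite{Scheepers95}, and for the restricted Menger game by Crone, Fishman, Hiers, and Jackson \cite{CFHJ}. Perfect set constructions from a strategy for II in $G(T)$ go back to Telg\'arsky \cite{Tel77}.

The brief statement in \cite{Miller} can also be read as requiring I to cover all of $T$ in every round. Our counterexamples work for that reading too. Player II intersects each cover with the set she has privately kept from the previous round, applies her strategy for $G(T)$, and plays the corresponding member of the cover. This can only enlarge the intersection of the closures.

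\section{A Winning Strategy for II with Borel Separation} \label{sec:mt}

Let $Q=\Q\cap[0,1)$. We identify $2^\omega$ with the set of all subsets of $Q$, with the product topology. A \emph{node} is a set $t\subseteq Q$ which contains $0$, is well-ordered by the usual order, and is closed in $\R$. A node has a largest element, so its order type is $\alpha+1$ for some $\alpha<\omega_1$. We call $\alpha$ the \emph{height} of $t$ and denote it by $\hgt(t)$. For a node $t$ and a set $z\subseteq Q$ we write $t\sqsubseteq z$ if $z\cap[0,\max t]=t$, and we let
\[
[t]=\{z\subseteq Q\colon t\sqsubseteq z\}.
\]
The set $[t]$ is closed in $2^\omega$, and $t\in[t]$. If $t\sqsubseteq u$ are nodes then $[u]\subseteq[t]$, while incomparable nodes $t,u$ have $[t]\cap[u]=\emptyset$. For $\beta\leq\hgt(u)$ we let $u\res\beta$ be the unique node $t\sqsubseteq u$ of height $\beta$. Every chain of nodes is countable, since its members have distinct rational maxima.

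\begin{theorem} \label{mt}
There is a set $T\subseteq 2^\omega$ such that II wins $G(T)$ and every analytic set disjoint from $T$ is $\bPi^0_4$-separated from $T$.
\end{theorem}

\begin{proof}
We first recall Aronszajn's construction, in a form which produces closed sets.

\begin{lemma} \label{tree}
There is a set $\sS$ of nodes such that $u\res\beta\in\sS$ whenever $u\in\sS$ and $\beta\leq\hgt(u)$, and such that for each $\alpha<\omega_1$ the level $\sS_\alpha=\{t\in\sS\colon\hgt(t)=\alpha\}$ is countable and nonempty.
\end{lemma}

\begin{subproof}
We define the levels by recursion, maintaining the following condition.
\begin{enumerate}
\item[$(*)$] If $\beta<\alpha$, $t\in\sS_\beta$, $q\in Q$, and $q>\max t$, then there is a $u\in\sS_\alpha$ with $t\sqsubseteq u$ and $\max u=q$.
\end{enumerate}
Let $\sS_0=\{\{0\}\}$ and $\sS_{\alpha+1}=\{t\cup\{q\}\colon t\in\sS_\alpha,\ q\in Q,\ q>\max t\}$. This preserves $(*)$ because $Q$ is densely ordered.

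Let $\alpha$ be a limit ordinal, and consider $\beta,t,q$ as in $(*)$. Using $(*)$ below $\alpha$, choose nodes $t=t_0\sqsubseteq t_1\sqsubseteq\cdots$ from the earlier levels whose heights increase strictly to $\alpha$ and whose maxima increase strictly to $q$. Then $\bigcup_n t_n\cup\{q\}$ is a node of height $\alpha$, and each of its proper initial nodes lies below some $t_n$. Let $\sS_\alpha$ consist of one such node for each of the countably many pairs $(t,q)$.
\end{subproof}

Fix such an $\sS$. For $z\subseteq Q$, the set $b(z)=\{t\in\sS\colon t\sqsubseteq z\}$ is a downward closed chain, and so is countable. Let $h(z)$ be the least $\alpha<\omega_1$ with $b(z)\cap\sS_\alpha=\emptyset$, and let
\[
s(z)=\sup\big(\{0\}\cup\{\max t\colon t\in b(z)\}\big)\in[0,1].
\]
Our example is
\[
T_\sS=\{z\subseteq Q\colon s(z)\text{ is rational}\}.
\]
Note that $\sS\subseteq T_\sS$, as $s(t)=\max t$ for $t\in\sS$. We will also use the decreasing sequence of $F_\sigma$ sets
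\[
H_\gamma=\{z\colon h(z)>\gamma\}=\bigcup_{t\in\sS_\gamma}[t]\qquad(\gamma<\omega_1).
\]
The next lemma is where it matters that nodes are closed in $\R$.

\begin{lemma} \label{limit}
Let $t_0\sqsubseteq t_1\sqsubseteq\cdots$ be in $\sS$, let $r=\sup_n\max t_n$, and let $z\in\bigcap_n[t_n]$. If $\bigcup_n t_n\cup\{r\}\notin\sS$, then $s(z)=r$.
\end{lemma}

\begin{subproof}
Clearly $s(z)\geq r$. If $s(z)>r$, take $u\in b(z)$ with $\max u>r$. Then $t_n\sqsubseteq u$ for all $n$, and $r\in u$ since $u$ is closed. So $\bigcup_n t_n\cup\{r\}=u\cap[0,r]$ is an initial node of $u$, and hence belongs to $\sS$.
\end{subproof}

We now give II's strategy, in slightly greater generality than the theorem requires.

\begin{lemma} \label{win}
If $\sS\subseteq Y\subseteq T_\sS$, then II wins $G(Y)$.
\end{lemma}

\begin{subproof}
For $X\subseteq 2^\omega$, $t\in\sS$, and $c\in\Q$, let
\[
W(X,t,c)=\{u\in\sS\colon t\sqsubseteq u,\ \max u<c,\ [u]\cap X\neq\emptyset\}.
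\]
If $u\in W(X,t,c)$ and $\hgt(t)\leq\beta\leq\hgt(u)$, then $u\res\beta\in W(X,t,c)$. Call the triple $(X,t,c)$ \emph{large} if $W(X,t,c)$ is uncountable. In that case $\max t<c$ and $[t]\cap X\neq\emptyset$. A large triple $(X,t,c)$ has the following two properties.
\begin{enumerate}
\item \label{cover} If $\sE$ is a countable family with union $X$, then $(E,t,c)$ is large for some $E\in\sE$.
\item \label{dodge} For every $q\in\Q$ there is a large triple $(X,t',c')$ such that $t\sqsubseteq t'$, $c'\leq c$, and $q\notin[\max t',c']$.
\end{enumerate}
Property~(\ref{cover}) holds because $W(X,t,c)=\bigcup_{E\in\sE}W(E,t,c)$.

For property~(\ref{dodge}), write $W=W(X,t,c)$. Suppose first that uncountably many $u\in W$ have $\max u<q$. Then there is a rational $d<q$ such that uncountably many $u\in W$ have $\max u<d$, and we take $t'=t$ and $c'=\min\{c,d\}$. Otherwise there is a countable $\alpha\geq\hgt(t)$ such that $\max u\geq q$ for all $u\in W$ of height at least $\alpha$. As the levels of $\sS$ are countable, uncountably many members of $W$ extend a single $t'\in\sS_{\alpha+1}$. Then $t\sqsubseteq t'$ and $(X,t',c)$ is large. Moreover $t'\res\alpha\in W$, so $q\leq\max(t'\res\alpha)<\max t'$, and we take $c'=c$.

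Enumerate $\Q$ as $\{q_n\}_{n\in\omega}$. Player II starts from $(X_{-1},t_{-1},c_{-1})=(Y,\{0\},1)$, which is large since $\sS\subseteq Y$. In round $n$ she uses~(\ref{cover}) to select $X_n\in\sE_n$ with $(X_n,t_{n-1},c_{n-1})$ large. She then uses~(\ref{dodge}) to find a large triple $(X_n,t_n,c_n)$ with
\[
t_{n-1}\sqsubseteq t_n,\qquad c_n\leq c_{n-1},\qquad q_n\notin[\max t_n,c_n].
\]

Consider a run played in this way. The compact sets $\cl{X_n}\cap[t_n]$ are nonempty and decreasing, so some $z$ lies in all of them. Let $r=\sup_n\max t_n$. For $m\geq n$ we have $\max t_m<c_m\leq c_n$, so $r\in[\max t_n,c_n]$ for every $n$. Thus $r$ is irrational, and in particular $\bigcup_n t_n\cup\{r\}\notin\sS$. By Lemma~\ref{limit}, $s(z)=r$. Hence $z\in\bigcap_n\cl{X_n}$ and $z\notin Y$, so II has won the run.
\end{subproof}

It remains to separate the analytic sets. This rests on the following boundedness property.

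\begin{lemma} \label{bound}
If $A\subseteq 2^\omega$ is analytic and $h[A]$ is unbounded in $\omega_1$, then $A\cap T_\sS\neq\emptyset$.
\end{lemma}

\begin{subproof}
Let $f\colon\omega^\omega\to A$ be a continuous surjection. For each countable limit ordinal $\delta$, choose $y_\delta\in\omega^\omega$ and $u_\delta\in\sS_\delta$ with $u_\delta\sqsubseteq f(y_\delta)$. Fix $r\in Q$ such that $D=\{\delta\colon\max u_\delta=r\}$ is stationary. For $p\in\omega^{<\omega}$ and $t\in\sS$, let
\[
D(p,t)=\{\delta\in D\colon p\subseteq y_\delta,\ t\sqsubseteq u_\delta\},
\]
and call $(p,t)$ \emph{good} if $D(p,t)$ is stationary. The pair $(\emptyset,\{0\})$ is good, and every good pair has $\max t\leq r$.

We claim that if $(p,t)$ is good and $\epsilon>0$, then there are good pairs $(p_0,t_0)$ and $(p_1,t_1)$ such that $t_0$ and $t_1$ are incomparable and, for $i=0,1$,
\[
p\subsetneq p_i,\qquad t\sqsubseteq t_i,\qquad \max t_i>r-\epsilon .
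\]
Let $\delta\in D(p,t)$ with $\delta>\hgt(t)$. Since $u_\delta$ is closed and has limit height, $r$ is the supremum of $u_\delta\setminus\{r\}$. So there is a $\beta$ with $\hgt(t)\leq\beta<\delta$ and $\max(u_\delta\res\beta)>r-\epsilon$. By Fodor's lemma, one $\beta$ works for stationarily many $\delta$. As $\sS_\beta$ is countable, we get a $t'\sqsupseteq t$ such that $(p,t')$ is good and $\max t'>r-\epsilon$. Next, for each countable $\alpha\geq\hgt(t')$, the stationary set $D(p,t')\setminus\alpha$ is covered by the countably many sets $D(p,v)$ with $t'\sqsubseteq v\in\sS_\alpha$. So $(p,v)$ is good for uncountably many $v\sqsupseteq t'$. These nodes cannot form a chain, and we let $t_0,t_1$ be two incomparable ones. Finally $D(p,t_i)=\bigcup_k D(p\conc k,t_i)$, so we may take $p_i=p\conc k$ for a suitable $k$. This proves the claim.

Applying the claim repeatedly, we obtain good pairs $(p_\sigma,t_\sigma)$ for $\sigma\in 2^{<\omega}$ such that $p_\sigma\subsetneq p_{\sigma\conc i}$, $t_\sigma\sqsubseteq t_{\sigma\conc i}$, $\max t_{\sigma\conc i}>r-2^{-\lh(\sigma)}$, and $t_{\sigma\conc 0}$, $t_{\sigma\conc 1}$ are incomparable. For $x\in 2^\omega$ let
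\[
z_x=f\Big(\bigcup_n p_{x\res n}\Big)\in A,\qquad w_x=\bigcup_n t_{x\res n}\cup\{r\}.
\]
Note that $\sup_n\max t_{x\res n}=r$. If we pick $\delta_m\in D(p_{x\res m},t_{x\res m})$, then $f(y_{\delta_m})\to z_x$, and $f(y_{\delta_m})\in[t_{x\res n}]$ whenever $m\geq n$. As $[t_{x\res n}]$ is closed, it follows that $z_x\in\bigcap_n[t_{x\res n}]$.

The sets $w_x$ are pairwise distinct, because $t_{x\res n}\sqsubseteq w_x$ for all $n$. They all have order type at most $\gamma+2$, where $\gamma=\sup_\sigma\hgt(t_\sigma)<\omega_1$. Only countably many members of $\sS$ have order type at most $\gamma+2$, so there is an $x$ with $w_x\notin\sS$. By Lemma~\ref{limit}, $s(z_x)=r$. Since $r$ is rational, $z_x\in A\cap T_\sS$.
\end{subproof}

Now let $A$ be an analytic set disjoint from $T_\sS$. By Lemma~\ref{bound} there is a $\gamma<\omega_1$ with $A\cap H_\gamma=\emptyset$. So $A$ is contained in the set
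\[
B_\gamma=2^\omega\setminus(T_\sS\cup H_\gamma),
\]
which is disjoint from $T_\sS$. To compute the complexity of $B_\gamma$, let $q$ and $q'$ range over $\Q\cap[0,1]$, and consider the $F_\sigma$ sets
\[
F_q=\bigcup\{[t]\colon t\in\sS,\ \hgt(t)<\gamma,\ \max t>q\}.
\]
For $z\notin H_\gamma$ we have $s(z)>q$ iff $z\in F_q$. Hence $s(z)<q$ iff $z\notin F_{q'}$ for some $q'<q$. Therefore
\[
B_\gamma=(2^\omega\setminus H_\gamma)\cap\bigcap_q\Big(F_q\cup\bigcup_{q'<q}(2^\omega\setminus F_{q'})\Big).
\]
Each set in the large parentheses is $\bSigma^0_3$, so $B_\gamma$ is $\bPi^0_4$. Since II wins $G(T_\sS)$ by Lemma~\ref{win}, the set $T=T_\sS$ is as required.
\end{proof}

This answers Ostaszewski's question, and it does so with a set having the classical regularity properties of analytic sets.

\begin{corollary}
The converse of \textup{(b)} is false. It fails for a set which is universally measurable and has the Baire property relative to every subspace of $2^\omega$.
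\end{corollary}

\begin{proof}
Distinct nodes with the same maximum are incomparable. So the family $\{[t]\colon t\in\sS\}$ is a countable union of disjoint families of closed sets. Given a finite Borel measure, only countably many of the sets $[t]$ have positive measure, and thus some $H_\gamma$ is null. Given a subspace $Z$, only countably many of the sets $[t]\cap Z$ have nonempty interior in $Z$, and thus some $H_\gamma\cap Z$ is meager in $Z$. Both assertions follow, since $T_\sS\setminus H_\gamma=2^\omega\setminus(B_\gamma\cup H_\gamma)$ is Borel.
\end{proof}

\section{Separation by $F_\sigma$ and $G_\delta$ Sets} \label{sec:rank}

We next show that a weak form of the converse of (b) is true. The configuration we obtain is the one in Hurewicz's theorem (see \cite[\S 21.F]{Kechris}).

\begin{theorem} \label{fsigma}
If II wins $G(T)$, then there is a nonempty perfect set $C\subseteq 2^\omega$ such that $C\cap T$ is countable and dense in $C$. Consequently the $G_\delta$ set $C\setminus T\subseteq\cl T\setminus T$ is not $F_\sigma$-separated from $T$.
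\end{theorem}

\begin{proof}
Let $\tau$ be a winning strategy for II. By a \emph{position} we mean a finite sequence of complete rounds in which II follows $\tau$. For a position $p$, let $X_p$ be the last set selected by II, with $X_p=T$ if $p$ is empty. We have $\cl{X_p}\not\subseteq T$, as otherwise I would defeat $\tau$ by playing $\{X_p\}$ from then on. In particular, $X_p$ has more than one point.

\begin{lemma} \label{point}
For every position $p$ there is an $x_p\in X_p$ such that each neighborhood $U$ of $x_p$ satisfies $\cl{X_{p'}}\subseteq U\setminus\{x_p\}$ for some position $p'$ properly extending $p$.
\end{lemma}

\begin{subproof}
Call the sets $X_{p'}$, for $p'$ extending $p$ by one round, the \emph{responses}. Suppose each $x\in X_p$ had an open neighborhood $U_x$ containing no response. Countably many of the sets $U_x\cap X_p$ cover $X_p$. If I plays these, then $\tau$ selects a response contained in some $U_x$, a contradiction. So there is an $x_p\in X_p$ each neighborhood of which contains a response.

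Given $U$, which we may assume is clopen, take a response $X\subseteq U$. Write $2^\omega\setminus\{x_p\}$ as a union of clopen sets $V_n$, and let I continue with the family consisting of $X\cap\{x_p\}$ and the sets $X\cap V_n$. The strategy $\tau$ cannot select $X\cap\{x_p\}$. So it selects some $X\cap V_n$, whose closure is contained in $U\cap V_n$.
\end{subproof}

Fix a compatible metric on $2^\omega$. We define positions $p_\sigma$ for $\sigma\in\omega^{<\omega}$, writing $x_\sigma=x_{p_\sigma}$ and $K_\sigma=\cl{X_{p_\sigma}}$. Let $p_\emptyset$ be the empty position. By Lemma~\ref{point}, we can choose $p_{\sigma\conc i}$ properly extending $p_\sigma$ so that $K_{\sigma\conc i}$ omits $x_\sigma$ and lies in the ball of radius $2^{-\lh(\sigma)-i}$ about $x_\sigma$. Let
\[
C_\sigma=\cl{\{x_\rho\colon\rho\supseteq\sigma\}}\subseteq K_\sigma,\qquad C=C_\emptyset.
\]
The points $x_{\sigma\conc i}$ differ from $x_\sigma$ and converge to it, so $C$ is perfect. The closed sets $C_{\sigma\conc i}$ also converge to $x_\sigma$, which gives
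\[
C_\sigma=\{x_\sigma\}\cup\bigcup_i C_{\sigma\conc i}.
\]
Thus if $z\in C$ is not one of the $x_\sigma$, there is a $g\in\omega^\omega$ with $z\in K_{g\res n}$ for all $n$. The positions $p_{g\res n}$ form a run consistent with $\tau$, and in this run the closures of II's moves intersect in $\{z\}$. As $\tau$ is winning, $z\notin T$. So $C\cap T=\{x_\sigma\colon\sigma\in\omega^{<\omega}\}$, which is countable and dense in $C$.

If an $F_\sigma$ set separated $C\setminus T$ from $T$, then $C\cap T$ would be a countable dense $G_\delta$ subset of the perfect set $C$. This contradicts the Baire category theorem.
\end{proof}

One cannot prove in $\zfc$ that Theorem~\ref{fsigma} extends to the dual class.

\begin{theorem} \label{gdelta}
Assume $\ch$. There is a set $Y\subseteq 2^\omega$ of size $\aleph_1$ such that II wins $G(Y)$ and every analytic set disjoint from $Y$ is $G_\delta$-separated from $Y$.
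\end{theorem}

\begin{proof}
Let $\{A_\alpha\}_{\alpha<\omega_1}$ list the analytic sets on which $h$ is unbounded. Then $h$ is also unbounded on the analytic set $A_\alpha\cap H_\alpha$, so by Lemma~\ref{bound} we can choose $z_\alpha\in A_\alpha\cap H_\alpha\cap T_\sS$. Let $Y=\sS\cup\{z_\alpha\colon\alpha<\omega_1\}$. By Lemma~\ref{win}, II wins $G(Y)$.

An analytic set $A$ disjoint from $Y$ is none of the $A_\alpha$, so $A\cap H_\gamma=\emptyset$ for some $\gamma<\omega_1$. The set $Y\setminus H_\gamma$ is countable, since it contains only nodes of height less than $\gamma$ and points $z_\alpha$ with $\alpha<\gamma$. Hence $Y\cup H_\gamma$ is $F_\sigma$, and its complement separates $A$ from $Y$.
\end{proof}

\section{Small and Definable Counterexamples} \label{sec:def}

The cases in which the converse of (b) holds follow from standard theorems, and we include them for comparison. Let $\WO\subseteq 2^\omega$ be the set of codes for well-orderings of $\omega$, which is coanalytic and not Borel. We use three facts. First, the order types coded in an analytic subset of $\WO$ are bounded below $\omega_1$ \cite[\S 31.A]{Kechris}. Second, if $\bDelta^1_2$ games are determined and $T$ is $\bDelta^1_2$, then by Wadge's lemma either $T$ is a continuous preimage of $2^\omega\setminus\WO$, or $\WO$ is a continuous preimage of $T$ \cite[\S 21.E]{Kechris}. Third, under $\ma$, if $|T|<2^{\aleph_0}$ then every subset of $T$ is relatively $G_\delta$ \cite{MS70}.

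\begin{proposition} \label{pos}
Suppose II wins $G(T)$. In each of the following cases, some analytic subset of $\cl T\setminus T$ is not Borel-separated from $T$.
\begin{enumerate}
\item $T$ is coanalytic.
\item $T$ is $\bDelta^1_2$ and all $\bDelta^1_2$ games are determined.
\item $\ma$ holds and $|T|<2^{\aleph_0}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (a), $T$ is not analytic. In case (1) the set $\cl T\setminus T$ works, since $T$ is not Borel.

In case (2) there is a continuous $g$ with $g^{-1}[T]=\WO$. Let $A=\cl T\cap g[2^\omega\setminus\WO]$. If a Borel set $B$ separated $A$ from $T$, then $\WO=g^{-1}[\cl T\setminus B]$ would be Borel.

In case (3), $T$ is uncountable, so there is a map $T\to\WO$ whose values code unboundedly many ordinals. As all subsets of $T$ are relatively Borel, this map extends, one coordinate at a time, to a Borel map $g\colon 2^\omega\to 2^\omega$. Let $A=\cl T\setminus g^{-1}[\WO]$. If a Borel set $B$ separated $A$ from $T$, then $g[\cl T\setminus B]$ would be an unbounded analytic subset of $\WO$.
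\end{proof}

Together with Theorem~\ref{gdelta}, case (3) gives the following.

\begin{corollary}
The converse of \textup{(b)} for sets of size $\aleph_1$ is independent of $\zfc$.
\end{corollary}

By (a) and case (1), a counterexample is neither analytic nor coanalytic. It can appear at the next level of the projective hierarchy.

\begin{theorem} \label{def}
If $a\subseteq\omega$ and $\omega_1^{L[a]}=\omega_1$, then the set in Theorem~\ref{mt} can be taken to be $\Delta^1_2(a)$.
\end{theorem}

\begin{proof}
Carry out the construction of Lemma~\ref{tree} in $L[a]$, always choosing the $<_{L[a]}$-least suitable sequence $(t_n)_{n\in\omega}$ at limit stages. Since $\omega_1^{L[a]}=\omega_1$, the resulting $\sS$ satisfies Lemma~\ref{tree} in $V$. The sequence $(\sS_\alpha)_{\alpha\leq\gamma}$ is computed correctly in every $L_\eta[a]$ which satisfies a suitable finite fragment of $\zfc$ without the power set axiom and in which $\gamma$ is countable. For each $\gamma<\omega_1$ there is such a countable $\eta$. So the map $\gamma\mapsto(\sS_\alpha)_{\alpha\leq\gamma}$ is $\Sigma_1$-definable from $a$ over the set $\mathrm{HC}$ of hereditarily countable sets.

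Now $z\in T_\sS$ iff there is a $\gamma<\omega_1$ such that no $t\in\sS_\gamma$ has $t\sqsubseteq z$ and
\[
\sup\Big(\{0\}\cup\Big\{\max t\colon t\in\bigcup_{\alpha<\gamma}\sS_\alpha,\ t\sqsubseteq z\Big\}\Big)
\]
is rational. The same statement with ``irrational'' defines the complement of $T_\sS$. Both definitions are $\Sigma_1$ over $\mathrm{HC}$ in the parameter $a$, and a set of reals with such a definition is $\Sigma^1_2(a)$ \cite[Chapter~25]{Jech}.
\end{proof}

If $\omega_1$ is not inaccessible in $L$, then it is the successor in $L$ of a countable ordinal, and any $a$ coding that ordinal has $\omega_1^{L[a]}=\omega_1$. We therefore have the following.

\begin{corollary} \label{inacc}
If the converse of \textup{(b)} holds for all $\bDelta^1_2$ sets, then $\omega_1$ is inaccessible in $L$.
\end{corollary}

\section{Open Questions} \label{sec:oq}

Theorems~\ref{fsigma} and~\ref{gdelta} show that $F_\sigma$ is the last Borel class for which the converse of (b) is provable in $\zfc$. They do not identify the first class for which it is refutable. The proof of Theorem~\ref{gdelta} uses $\ch$ to meet all the unbounded analytic sets while adding only countably many points below each height, and by Proposition~\ref{pos} an example of size $\aleph_1$ is not available in $\zfc$ alone.

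\begin{question}
Can $\bPi^0_4$ be replaced by $G_\delta$ in Theorem~\ref{mt}? If not, can it be replaced by $\bSigma^0_3$ or by $\bPi^0_3$?
\end{question}

For definable sets there is a wide gap between the inaccessible cardinal of Corollary~\ref{inacc} and the determinacy hypothesis of Proposition~\ref{pos}.

\begin{question}
What is the consistency strength of the converse of (b) for $\bDelta^1_2$ sets? Does it imply that every real has a sharp?
\end{question}

\end{document}
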